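\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand\Hom{{\mathrm{Hom}}}
\newcommand\End{{\mathrm{End}}}
\newcommand\Tor{{\mathrm{Tor}}}
\newcommand\HH{{\mathrm{HH}}}
\newcommand\THH{{\mathrm{THH}}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\tr{{\mathrm{tr}}}
\newcommand\op{{\mathrm{op}}}
\newcommand\one{{\mathbf 1}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\cW{{\mathcal W}}
\newcommand\BF{{\mathbb F}}
\newcommand\BR{{\mathbb R}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fd{{\mathfrak d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Categorified Quantum Invariants of Periodic Links}
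\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mod $p$ Webster homology of a link of prime period $p$ is at
least as large as that of its quotient, for all minuscule colorings and in all
Lie types where these exist. The proof identifies Webster homology with a
twisted Hochschild homology.
\end{abstract}

\maketitle

\noindent Math Subject Class: 57K18; 17B37; 19D55

\section{Introduction}\label{intro}

Let $\fg$ be a complex simple Lie algebra and let $L$ be a link colored by
irreducible representations of $\fg$. Webster \cite{we} constructed a bigraded
homology $\cK(L)$ whose Euler characteristic is the quantum invariant
$J^\fg_L$. For $sl_N$ and complex coefficients it is Khovanov--Rozansky
homology \cite{mw}. It is finite dimensional when the colors are minuscule.
The minuscule representations are the exterior powers in type $A$, the spin
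representation in type $B$, the vector representation in type $C$, the vector
and half-spin representations in type $D$, and the representations of
dimension 27 and 56 of $E_6$ and $E_7$. For other colors $\cK$ can be infinite
dimensional already for the unknot.

A link is {\em $p$-periodic} if it is preserved by a rotation of order $p$
about an axis disjoint from it. Murasugi \cite{mu} found a congruence modulo a
prime $p$ between the Jones polynomials of such a link $L$ and of its quotient
$L'$, and Chen and Le \cite{cl} extended it to all simple Lie algebras. The
homological counterpart of a congruence of this kind is a Smith inequality.
For Khovanov homology it was proved by Stoffregen and Zhang \cite{sz} and by
Borodzik, Politarczyk and Silvero \cite{bps}, using a stable homotopy type.
For symplectic Khovanov homology it is due to Seidel and Smith \cite{ss} when
$p=2$ and to Bao, Lawson and Mak \cite{blm} when $p$ is odd. Alishahi,
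Hendricks and Mak \cite{ahm} treated symplectic $sl_N$ homology for $p=2$, and
the group action on Khovanov--Rozansky homology was studied in \cite{bpy}. All
of this work is in type $A$.

We will prove that
$$
\dim \cK(L;\BF_p)\ \ge\ \dim \cK(L';\BF_p)
$$
for every prime $p$ and every periodic minuscule coloring, in types
$A,B,C,D,E_6$ and $E_7$. More precisely, $\BZ/p\BZ$ acts on a complex
computing $\cK(L;\BF_p)$, and the Tate cohomology of this action is free of
rank $\dim\cK(L';\BF_p)$. See theorem~\ref{main}.

The congruence in \cite{cl} comes from comparing $\tr(X^p)$ with $(\tr X)^p$.
Lipshitz and Treumann \cite{lt} had the idea of making the same comparison in
Hochschild homology, and Lawson \cite{la} showed that the obstruction to it is
torsion in topological Hochschild homology. Our main step is to express
$\cK(L)$ as a Hochschild homology with a twisted differential, where the
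twisting comes from algebraic $K$-theory. We show that this twisted homology
is a representable functor, and representability forces the torsion to vanish.
The shape of the twisting was suggested by the current algebra action of
Grigsby, Licata and Wehrli \cite{glw}. Lemma~\ref{cube} is modeled on the
duality theorem for $p$-adic groups in \cite{bbk}.

Section~\ref{basics} collects what we use about Webster's algebras.
Sections~\ref{trace1} and \ref{trace2} prove the trace formula for $\cK(L)$.
Section~\ref{periodic} treats periodic links and section~\ref{ap} gives
applications.

\section{Basics in Diagram Algebras}\label{basics}

Fix a prime $p$ and put $k=\BF_p$. Tensor products and Hom's are derived, and
$X^\vee$ is the $k$-dual of $X$. We write $D(B)$ for the stable
$\infty$-category of complexes of left $B$-modules, and we use module
categories in the sense of \cite{lu}. An algebra with a distinguished family of
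idempotents is also regarded as a $k$-linear category.

Let $I$ index the simple roots of $\fg$. A {\em word} is a finite sequence of
black letters, which are elements of $I$, and red letters, which are dominant
weights. Diagrams between words consist of black and red strands. Black
strands may carry dots and may cross any strand, while red strands do not cross
each other. For a sequence $\lambda$ of dominant weights let
$A^\lambda=\bigoplus_n A^\lambda_n$ be the algebra of diagrams with red labels
$\lambda$, where $n$ is the number of black strands. This is the algebra
$\tilde T^{\lambda}$ of \cite[Ch.~4]{we}. Its relations are local and each
involves at most one red strand. Dots pass through red strands. A double
crossing of differently labeled strands equals a nonzero polynomial in their
dots. For black labels $i\ne j$ this polynomial $Q_{ij}$ is a constant or a
binomial which is linear in one of its two variables. The algebra has a
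grading, the $q$-grading, which we ignore unless it is mentioned.

The algebra $R=A^\emptyset$ is the Khovanov--Lauda--Rouquier algebra. The
quotient of $A^\lambda$ by all words beginning with a black letter is denoted
by $T^\lambda$. Placing diagrams side by side makes $\cR=D(R)$ a monoidal
category, $D(A^\lambda)$ an $\cR$-bimodule category and
$\cC^\lambda=D(T^\lambda)$ a right $\cR$-module category. By a {\em linear}
functor we mean a colimit-preserving functor of $\cR$-module categories.

We use the following known results.

\begin{enumerate}
\item[(A1)] \cite[Ch.~4]{we} For each label-preserving bijection $u$ between
the black letters of two words $a,b$, choose an undotted diagram $\psi_u$ in
which no two strands cross twice. The $\psi_u$ are a basis of
$1_aA^\lambda1_b$ over the polynomial ring of dots at either end. Filter
$A^\lambda$ by the number of crossings. In the associated graded algebra dots
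pass through crossings, $\psi_u$ is independent of choices, and a diagram in
which two strands cross twice is zero.

\item[(A2)] \cite{bkm,kl} The algebra $R_n$ is reduced to zero by finitely
many steps $B\to B/BfB$, where $f$ is an idempotent, $fBf$ is a polynomial ring
in at most $n$ variables and $Bf\otimes_{fBf}fB=BfB$.

\item[(A3)] \cite[Ch.~5]{we}, \cite{lw} The algebra $T^\lambda$ is finite
dimensional and standardly stratified. The strata record how the black letters
are distributed among the red ones, and are ordered by moving black letters to
the left. If all terms of $\lambda$ are minuscule then $T^\lambda$ is split
quasi-hereditary. In particular it is smooth and its perfect complexes have a
full exceptional collection.

\item[(A4)] \cite[Ch.~5]{we}, \cite{lw} Let $e\in T^\lambda$ be the sum of the
idempotents of words in which all black letters come after all red ones. Then
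$T^\lambda e$ is a faithful module. This follows from the double centralizer
property.

\item[(A5)] \cite[Ch.~6--8]{we} Let $\varpi,\varpi'$ be minuscule and let
$\varpi^*$ be dual to $\varpi$. A positive crossing has an
$(A^{\varpi'\varpi},A^{\varpi\varpi'})$-bimodule and a cup has an
$(A^{\varpi\varpi^*},R)$-bimodule. They are spanned by diagrams with one red
crossing or one red cup, modulo local relations. Adding strands on either side
of such diagrams makes the associated functors commute with induction. The cup
functor takes $X$ to the module induced from $L_\varpi\otimes X$, or
equivalently from $X\otimes L_\varpi$, where $L_\varpi$ is a simple module all
of whose words begin and end with a red letter. Adding vertical strands and
applying $T\otimes_A-$ gives the functors of crossings and cups on the
categories $\cC^\lambda$. The crossing functors are equivalences and their
inverses are assigned to negative crossings. The two adjoints of a cup functor
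agree up to shift and are assigned to the cap. Up to isomorphism and shift, the
composite functor of a diagram depends only on the colored oriented tangle.
\end{enumerate}

For a link $L$ the last functor is the tensor product with a complex, whose
cohomology is $\cK(L)=\cK(L;k)$.

\begin{lemma}\label{epi}
Let $A=A^\lambda_n$ and $T=T^\lambda_n$. Then $T\otimes_AT=T$, and $T$ is
perfect as a left and as a right $A$-module.
\end{lemma}

\begin{proof}
Let $\lambda_0$ be a large multiple of a regular dominant weight and let
$B=T_n^{\lambda_0\lambda}$. Erasing the first red strand identifies $B$ with a
quotient of $A$. The kernel lies in $q$-degrees which tend to infinity with
$\lambda_0$. The map $B\to T$ kills the strata with a black letter between the
first two red ones, and this set of strata is closed under moving black letters
to the left. By (A3), $\Tor^B_{>0}(T,T)=0$ and the projective dimension of $T$
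over $B$ has a bound independent of $\lambda_0$.

The $q$-grading of $A$ is bounded below. Hence the bar complex shows that, for
finite dimensional graded modules, $\Tor^A_j$ and $\Tor^B_j$ agree in any given
$q$-degree once $\lambda_0$ is large. Apply this to $T$ and $T$, and to $T$ and
the graded simple modules of the Noetherian algebra $A$.
\end{proof}

From now on all red labels are minuscule.

\section{Link Homology as a Trace I}\label{trace1}

Let $\cE(\lambda,\mu)$ be the category of linear functors
$\cC^\lambda\to\cC^\mu$, and denote identity functors by $\one$.

\begin{thm}\label{homthm}
The functor of a tangle diagram $\tau$ from $\lambda$ to $\mu$ underlies an
object $M_\tau\in\cE(\lambda,\mu)$, and $M_{\tau\tau'}=M_\tau M_{\tau'}$. If
$\lambda=\mu$ and $L$ is the closure of $\tau$ then, up to shift,
$$
\cK(L)\cong H^*\Hom_{\cE(\lambda,\lambda)}(\one,M_\tau).
$$
\end{thm}

The proof is given at the end of this section. We first need two complexes of
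bimodules.

Fix $\lambda$ and $n$, and write $A=A^\lambda_n$, $T=T^\lambda_n$. Let
$$
P=R_1^{\otimes n}=\bigoplus_{I^n}k[y_1,\dots,y_n],\qquad Z=P^{S_n}.
$$
The ring $Z$ is a product of polynomial rings. It is central in $A$, and $A$ is
finitely generated and projective over it. Let $\Omega$ be its module of
$n$-forms and put $dy=dy_1\wedge\dots\wedge dy_n$. The trace of forms $\Tr$
identifies $P\,dy$ with $\Hom_Z(P,\Omega)$. Define the bimodule
$A^\dagger=\Hom_Z(A,\Omega)$. Local duality and lemma~\ref{epi} give
\begin{equation}\label{dual}
T^\vee\cong\Hom_Z(T,\Omega)[n]\cong A^\dagger\otimes_A\Hom_{A^\op}(T,A)[n].
\end{equation}

The hyperplanes $x_j=x_{j+1}$ and $x_j=0$ cut the cone
$\{x_1\le\dots\le x_n\}\subset\BR^n$ into relatively open cells. A cell $F$
sorts $n$ black strands into consecutive blocks on which $x$ is constant. We
put all red strands in the block $x=0$, which may contain no black strand. Let
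$A_F\subset A$ be the tensor product of the algebras of the blocks and let
$e_F$ be its unit. By (A1), $Ae_F$ is projective over $A_F$. A basis is given
by the {\em shuffles}, the diagrams $\psi_u$ with no crossing inside a block.
If $F'$ is a face of $F$ then $A_F\subset A_{F'}$. Using incidence numbers as
signs we obtain a complex
$$
\fc=\bigoplus_F Ae_F\otimes_{A_F}e_FA\,[\dim F].
$$
If $\lambda$ is a concatenation $\mu\nu$, we define a second complex $\fc'$ in
the same way from the cone $\{x_1\le\dots\le x_n,\ z\ge0\}$. Here we add the
hyperplanes $z=0$ and $x_j=z$. The red strands of $\mu$ are placed at $0$ and
those of $\nu$ at $z$.

\begin{lemma}\label{cube}
One has $\fc\otimes_AA^\dagger\cong A[n]$ as bimodules, and
$\fc'\otimes_AA^\dagger=0$.
\end{lemma}

\begin{proof}
Fix words $a,b$ and consider $1_a(\fc\otimes_AA^\dagger)1_b$. Write the
elements of $1_bA$ as $\sum f_w\psi_w$, and let
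$\psi_w^\dagger\in A^\dagger1_b$ send such an element to $\Tr(f_w\,dy)$. Our
complex is free over the ring of dots at $b$. A basis consists of the elements
$s\otimes\psi_w^\dagger$, where $s$ is a shuffle for some cell $F$ ending at
$a$, and $\psi_w$ goes from the source of $s$ to $b$. Filter the complex by the
number of crossings of $s$ minus that of $\psi_w$.

Number the black letters of $a$. The pairs $(F,s)$ correspond to the cells $G$
cut out of $\BR^n$ by all hyperplanes $x_i=x_j$ and $x_i=0$. The source of $s$
is the word $a_G$ obtained by pushing the black letters of $a$ far in the
direction of $G$. Given $G$, the bijections $w$ correspond to the bijections
$u$ from the black letters of $a$ to those of $b$. So the basis is indexed by
pairs $(G,u)$, and the associated graded differential preserves $u$.

Fix $u$. Place $a$ and $b$ generically on the line, with their red letters in
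the same positions, and let $v\in\BR^n$ be the vector of displacements of the
black letters under $u$. For each pair of strands crossing in $\psi_u$ take the
linear form $h=\pm(x_i-x_j)$ or $h=\pm x_i$ which measures their relative
displacement, with the sign chosen so that $h(v)>0$. Let $H$ be the set of
these forms.

Let $G'$ be a facet of $G$. The component of the differential from $(G,u)$ to
$(G',u)$ is obtained by letting the minimal diagram from $a_G$ to $a_{G'}$ act
on $\psi^\dagger_w$. By (A1) it equals the incidence number if every pair of
strands crossing in this diagram also crosses in $\psi_w$, and it is zero
otherwise. The second case occurs exactly when some $h\in H$ is positive on $G$
and vanishes on $G'$. Hence the part of the associated graded complex belonging
to $u$ is the sum, over $S\subset H$, of the Borel--Moore chain complexes of
the sets
$$
X_S=\{x\mid h(x)>0\text{ for }h\in S,\ \ h(x)\le0\text{ for }h\in H\setminus S\},
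$$
with coefficients in the ring of dots. If $S\ne H$, every line parallel to $v$
meets $X_S$ in a half-open interval or not at all, so $X_S$ has no Borel--Moore
homology. The set $X_H$ is nonempty, open and convex. It contributes one class,
in dimension $n$.

The same analysis applies to $\fc'$, with the space $\BR^n\times[0,\infty)$,
the additional forms $\pm(x_i-z)$ and the vector $(v,0)$. Now $X_H$ is a convex
open subset of a half-space and meets its boundary. So it contributes nothing,
and the second statement follows.

We have shown that $\fc\otimes_AA^\dagger\cong A'[n]$, where $A'$ is the kernel
of the first differential. The class belonging to $u$ has the $q$-degree of the
basis element $(G,u)$ with $v\in G$. For this element the shuffle $s$ is a
minimal diagram passing through $b$. Its degree is therefore
$\deg\psi_u+\deg dy$. By (A1), $A'$ has the graded dimension of $A$ shifted by
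$\deg dy$.

If $\dim F=n$ then $A_F=P$, and $\Tr$ identifies $Ae_F\otimes_Pe_FA^\dagger$
with $\End_P(Ae_F)$. Orient all $n$-cells alike and let $\xi$ be the sum of the
identity endomorphisms. It commutes with $A$ and has the degree of $dy$. The
map $A\to A\xi$ is injective, because moving a black strand past a red one
is invertible over the total ring of fractions of $Z$. By the dimension count
it remains only to check that $\xi$ is a cycle.

For a cell $F'$ of dimension $n-1$ one has
$$
Ae_{F'}\otimes_{A_{F'}}e_{F'}A^\dagger=\Hom_Z(\End_{A_{F'}}(Ae_{F'}),\Omega).
$$
The identity of $Ae_F$, for an adjacent cell $F$, is sent up to the incidence
sign to the functional
$$
g\mapsto\Tr\big(\tr_P(g|Ae_F)\,dy\big).
$$
Suppose that $F'$ lies in $x_j=0$. Then there are two adjacent cells, with
opposite signs. Right multiplication by the diagram moving the $j$-th black
strand past the red ones is $P$-linear, commutes with $g$ and is generically
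invertible. So the two functionals cancel. Suppose that $F'$ lies in
$x_j=x_{j+1}$. Then there is one adjacent cell. The usual intertwiner of the
strands $j$ and $j+1$ lies in $A_{F'}$, is generically invertible, and
conjugates $P$ by the transposition $(j\ \,j+1)$. Thus $\tr_P(g|Ae_F)$ is
invariant under this transposition, while $dy$ changes sign. Since $\Tr$ is the
sum of the $S_n$-translates, the functional is zero.
\end{proof}

\begin{lemma}\label{flat}
Concatenation gives an equivalence
$\cC^\mu\otimes_\cR D(A^\nu)\cong\cC^{\mu\nu}$.
\end{lemma}

\begin{proof}
Put $T=T^{\mu\nu}$ and $A=A^{\mu\nu}$. The left side is $D(\cB)$, where $\cB$
is the realization of the simplicial dg category
$T^\mu\otimes R^{\otimes\bullet}\otimes A^\nu$. It has no cohomology in
positive degrees, and $H^0\cB$ is the underived tensor product over $R$. Every
generator and relation of $T$ involves at most one red strand, so $H^0\cB=T$.
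If $\cB$ had cohomology in negative degrees, the highest such group would
appear in the cone $\fd$ of $T\otimes_\cB T\to T$. So it is enough to show that
$\fd=\bigoplus\fd_n$ vanishes.

The bimodule $T\otimes_\cB T$ corepresents Hochschild cohomology of $\cB$, so
its formation commutes with colimits in $\cB$. Using the normalized bar complex
and lemma~\ref{epi}, we see that $\fd_n$ is the part of
$T\otimes_A\fc'\otimes_AT$ indexed by the cells with $0\le x_1$ and $x_n\le z$.
The cells with $x_1<0$ contribute zero because $Te_F=0$. The remaining cells,
with $r>0$ coordinates larger than $z$, contribute extensions of bimodules
induced from $\fd_{n-r}$. By induction on $n$ we get
$\fd_n=T\otimes_A\fc'\otimes_AT$.

Equation~(\ref{dual}) and lemma~\ref{cube} give $\fc'\otimes_AT_n^\vee=0$.
Since $T_n$ has a finite injective resolution, $\fc'\otimes_AT_n=0$ as well.
\end{proof}

\begin{proof}[Proof of theorem~\ref{homthm}.]
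By lemma~\ref{flat} the operation $-\otimes_\cR D(A^\nu)$ defines functors
$$
\cE(\lambda,\mu)\to\cE(\lambda\nu,\mu\nu),\qquad N\mapsto N\boxtimes\nu,
$$
compatible with composition.

The crossing and cup functors of (A5) are linear on both sides. The cup
bimodule is finitely generated and projective over $R$ in each weight, so the
cup functor has a left adjoint. The cup functor commutes with removing the
first or the last black strand, because the words of $L_\varpi$ begin and end
with red letters. These restrictions are right adjoint to the actions of the
generators of $\cR$. Hence the left adjoint is also linear on both sides.
Tensoring these functors with $\cC^\mu$ on the left and $D(A^\nu)$ on the
right, and inverting the crossings, gives linear structures on the functors of
all elementary tangles. Let $M_\tau$ be their composite. By construction the
cups $\cup_\mu\colon\cC^\mu\to\cC^{\mu\varpi\varpi^*}$ and caps
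$\cap_\mu\colon\cC^{\mu\varpi^*\varpi}\to\cC^\mu$ are natural with respect to
all linear functors between the categories $\cC^\mu$.

Consider the functors between $\cE(\mu\varpi,\nu)$ and $\cE(\mu,\nu\varpi^*)$
given by
$$
N\mapsto(N\boxtimes\varpi^*)\circ\cup_\mu,\qquad
N'\mapsto\cap_\nu\circ(N'\boxtimes\varpi).
$$
By naturality each of their composites is composition with the functor of a
zigzag, which is an equivalence by (A5). So both are equivalences. Bending all
strands in this way identifies $\cE(\lambda,\lambda)$ with
$\cE(\emptyset,\lambda\lambda^*)$, where $\lambda^*$ is the reversed sequence
of duals.

The module category $\cC^\emptyset=D(k)$ is the quotient of $\cR$ by
$D(R_{>0})$. Therefore $\cE(\emptyset,\lambda\lambda^*)$ is the full
subcategory of $\cC^{\lambda\lambda^*}$ of objects killed by $D(R_{>0})$. If
$C$ is the object given by nested cups, we obtain
$$
\Hom_{\cE(\lambda,\lambda)}(\one,M_\tau)\cong
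\Hom_{\cC^{\lambda\lambda^*}}\big(C,(M_\tau\boxtimes\lambda^*)C\big).
$$
Up to shift $\Hom(C,-)$ is the functor of nested caps, so the right side
computes $\cK(L)$.
\end{proof}

\section{Link Homology as a Trace II}\label{trace2}

Fix $\lambda$ and write $T=T^\lambda=T_0\oplus\dots\oplus T_d$. Here $T_0=k$.
In this section `graded' and `weight' refer to the number of black strands.

Graded $R$-bimodules form a monoidal category under induction, in which $R$ is
an algebra. This category acts on graded $T$-bimodules. Let $\cL$ be the
category of right modules over the algebra $R$ in graded $T$-bimodules, with
finite dimensional cohomology. Thus an object of $\cL$ consists of complexes of
$T_n$-bimodules $M_n$ with coherently associative concatenation maps
$M_m\otimes R_n\to M_{m+n}$. Equivalently it is a lax linear endofunctor of
$\cC^\lambda$. The linear ones form a full subcategory. It contains $\one=T$
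and the functors $M_\tau$ of tangles from $\lambda$ to itself.

Let $R^\circ$ be obtained from $R$ by inverting $t=1+y$ on every strand, where
$y$ is the dot. Dots are nilpotent in $T$, so replacing $R$ by $R^\circ$ does
not change $\cL$. The $p$-completed $K$-theory spectra
$$
\Lambda_n=K(R^\circ_n)^\wedge_p
$$
form a graded ring spectrum $\Lambda$. Let $\theta\in\pi_1\Lambda_1$ be the
class of the unit $t$.

\begin{lemma}\label{cells}
There is a graded left $\Lambda$-module $\cW$ with one free cell $w_j$ of
weight $j$ and dimension $2j$ for every $j\ge0$, such that the coefficient of
$w_{j-1}$ in the attaching map of $w_j$ is $\theta$.
\end{lemma}

\begin{proof}
By Geisser and Levine \cite{gl}, the $p$-completed $K$-theory of a smooth
variety of dimension $m$ over $k$ vanishes in degrees above $m$. Together with
(A2) and the localization sequence this gives $\pi_i\Lambda_n=0$ for $i>n$.

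Next we show that $\theta^2=0$. It is the sum over $i,j\in I$ of the images of
the symbol $\{t_1,t_2\}$ under the bimodules $R^\circ1_{ij}$. If $i=j$, the
relevant block of $R^\circ_2$ is a localized nil-Hecke algebra, Morita
equivalent to $k[t_1+t_2,(t_1t_2)^{\pm1}]$. Its $K_2$ is $k^\times$, so this
term is zero in $\Lambda$. If $i\ne j$, the crossing gives an injection
$R^\circ1_{ij}\to R^\circ1_{ji}$ which exchanges $t_1$ and $t_2$. Symbols are
antisymmetric. So the terms $ij$ and $ji$ add up, apart from sign, to the image
of the symbol under the cokernel. The cokernel is killed by $Q_{ij}$, hence
this class comes from $K_2$ of $k[t_1^{\pm1},t_2^{\pm1}]/(Q_{ij})$. That ring
is zero or defines a smooth curve, so the class vanishes after $p$-completion.

Suppose the cells up to $w_{j-1}$ have been attached. The obstruction to
completing $\theta w_{j-1}$ to an attaching map lies in the weight $j$ part of
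$\pi_{2j-2}$ of the submodule on $w_0,\dots,w_{j-2}$. This group is built from
$\pi_{2m-2}\Lambda_m$ with $2\le m\le j$. These vanish for $m\ge3$, and the
image of the obstruction in $\pi_2\Lambda_2$ is $\pm\theta^2=0$.
\end{proof}

For a graded right $\Lambda$-module $X$ in weights $0,\dots,d$ put
$$
\langle X\rangle=(X\otimes_\Lambda\cW)_d\,[-2d].
$$
This is a finite extension of the $X_n[-2n]$, with $X_0$ as a quotient. Being
a finite construction, it commutes with exact functors.

For $M\in\cL$ the Hochschild complex $\HH(T;M)$ is a graded right module over
$\HH(R^\circ)$, hence over $\Lambda$ by the Dennis trace. Define the
{\em twisted Hochschild complex}
$$
\cH(M)=\langle\HH(T;M)\rangle .
$$
By (A3), $K(T_n)^\wedge_p$ is a sum of copies of $K(k)^\wedge_p=\BZ_p$. Hence
there is a unique class
$$
\eta\in\pi_0\langle K(T)^\wedge_p\rangle
$$
mapping to $1\in\pi_0K(T_0)^\wedge_p$. We use the same letter for its images
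under trace maps, in particular for its image in $\cH(\one)$.

\begin{thm}\label{tracethm}
For every $M\in\cL$ the map
$$
\Hom_\cL(\one,M)\to\cH(M),\qquad f\mapsto f_*\eta,
$$
is an equivalence.
\end{thm}

\begin{proof}
Both sides are exact in $M$, and $M$ is a finite extension of its pieces $M_n$,
on which $R_{>0}$ acts by zero. Since $T_n$ is smooth, its bimodules with
finite dimensional cohomology form the thick subcategory generated by
$$
M=T_n^\vee\otimes_kT_n=\Hom_k(T_n^\vee,T_n^\vee).
$$
So it suffices to treat this $M$, for which $\cH(M)=T_n^\vee[-2n]$. We will
show that the two sides have the same dimension and that the map is onto.

Let $B=\one\otimes_Rk$ be the bar construction of the module $\one$ over the
algebra $R$. Then $\Hom_\cL(\one,M)$ is the complex of bimodule maps
$B_n\to M$. It is dual to $B_n\otimes_{T_n}T_n^\vee$. The complex $B_n$ is made
of the bimodules induced from
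$$
T_m\otimes R_{n_1}\otimes\dots\otimes R_{n_j}\,[j],
\qquad n_i>0,\quad m+\textstyle\sum n_i=n .
$$
These correspond to the cells of $\fc$ with $x_1\ge0$, while $T_ne_F=0$ for the
other cells. By lemma~\ref{epi}, $B_n=T_n\otimes_A\fc\otimes_AT_n$ with
$A=A^\lambda_n$. Now equation~(\ref{dual}) and lemmas~\ref{cube} and \ref{epi}
give
$$
B_n\otimes_{T_n}T_n^\vee\cong T_n\otimes_A\Hom_{A^\op}(T_n,A)[2n]\cong T_n[2n].
$$
So the dimensions agree.

The map $\one\to B$ sends $\eta$ to a class whose weight $n$ component is some
$c\in\HH_{2n}(T_n;B_n)$. The map in the theorem sends $g\colon B_n\to M$ to
$g_*c$. Projecting to the term $j=n$ of the bar construction gives
$$
\pi\colon B_n\to T_ne\otimes_PeT_n\,[n].
$$
We claim that $\pi_*c$ is, up to sign, the image of
$$
\theta^{\otimes n}=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}\in\HH_n(P^\circ),
\qquad P^\circ=(R_1^\circ)^{\otimes n}.
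$$
Indeed, put $E=\HH(R^\circ)$. The map of $E$-modules $\HH(T)\to\HH(T;B)$
factors through $\HH(T)\otimes_Ek$, compatibly with the bar filtrations. The
top term in weight $n$ is $E_1^{\otimes n}[n]$, and it is unchanged if we
replace $\HH(T)$ by its quotient $\HH(T_0)=k$. After this replacement $\eta$
becomes the class of $w_d$ in $k\otimes_\Lambda\cW$. Its image is then the
coefficient of $w_{d-n}$ in the coaction of the coalgebra $k\otimes_Ek$ on
$w_d$. Projection of this coalgebra to $E_1^{\otimes n}[n]$ is the iterated
coproduct. The coefficient of $w_{j-1}$ in the coaction on $w_j$ is the
attaching class $\theta$. The claim follows by coassociativity.

A class $\gamma\in\HH^n(P^\circ;eMe)$ is the same as a bimodule map
$T_ne\otimes_PeT_n\to M[n]$. By the claim, $(\gamma\pi)_*c$ is up to sign the
image of the cap product $\gamma\cap\theta^{\otimes n}$ under
\begin{equation}\label{onto}
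\HH_0(P^\circ;eMe)\to\HH_0(T_n;M)=T_n^\vee .
\end{equation}
Since $\theta^{\otimes n}$ is a volume form, every element of the source is
such a cap product. The image of (\ref{onto}) is $T_ne\cdot T_n^\vee$. An
element of $T_n$ orthogonal to it annihilates $T_ne$, so it is zero by (A4).
Thus (\ref{onto}) is surjective.
\end{proof}

\section{Homology of Periodic Links}\label{periodic}

Let $L$ be a $p$-periodic link with an invariant orientation and an invariant
minuscule coloring, and give the quotient $L'$ the induced coloring. Cutting a
diagram of $L'$ along a ray from the axis gives a tangle diagram $\tau$ from
some $\lambda$ to itself. The closures of $\tau$ and $\tau^p$ are $L'$ and $L$.
We normalize the homological gradings of $\cK(L')$ and $\cK(L)$ by
theorem~\ref{homthm}, applied to these two diagrams. Let $C_p=\BZ/p\BZ$.

\begin{thm}\label{main}
With these assumptions the following hold.
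\begin{enumerate}
\item[(a)\ ] There is a complex of $k[C_p]$-modules with cohomology $\cK(L)$
whose Tate cohomology is a free $\hat H^*(C_p;k)$-module of rank
$\dim\cK(L')$.
\item[(b)\ ] For every integer $m$,
$$
\sum_{j\le pm}\dim\cK^j(L)\ \ge\ \sum_{j\le m}\dim\cK^j(L').
$$
\item[(c)\ ] $\dim\cK(L)\ge\dim\cK(L')$.
\end{enumerate}
\end{thm}

\noindent {\em Remark.}
The form $dt/t=dy/(1+y)$ is not homogeneous, so the theorem says nothing about
the $q$-grading. In particular it does not imply the congruence of \cite{cl}.
It also says nothing about $G_2$, $F_4$ and $E_8$, which have no minuscule
representations.

We recall the relative Tate diagonal. For a $k$-linear category $B$ and a
bimodule $M$ let $M^p$ be the $p$-fold tensor power of $M$ over $B$. Rotation
makes $C_p$ act on $\HH(B;M^p)$. Applying the Tate diagonal of
\cite[Ch.~III]{ns} to the terms of the cyclic bar construction gives a map
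$$
\varphi\colon\THH(B;M)\to\THH(B;M^p)^{tC_p}\to\HH(B;M^p)^{tC_p}.
$$
It is natural and lax symmetric monoidal in the pair $(B,M)$, because the Tate
diagonal is. For $M=B$ the first arrow is the cyclotomic Frobenius. Lawson
\cite{la} proved that if $B$ is smooth and $M$ has finite dimensional
cohomology, then $\varphi$ induces an equivalence
\begin{equation}\label{lawson}
\THH(B;M)\otimes_{\THH(k)}k^{tC_p}\cong\HH(B;M^p)^{tC_p}.
\end{equation}
Both sides are exact in $M$, and for a free bimodule the statement reduces to
the case $B=k$. One also has
\begin{equation}\label{reduce}
\THH(B;M)\otimes_{\THH(k)}k=\HH(B;M).
\end{equation}

For $M\in\cL$ the ring $\Lambda$ acts on $\THH(T;M)$ through the trace
$\Lambda\to\THH(R^\circ)$, and this action is $\THH(k)$-linear. So
$\langle\THH(T;M)\rangle$ is a $\THH(k)$-module, depending exactly on $M$.

\begin{lemma}\label{free}
Let $f_1,\dots,f_r$ be a homogeneous basis of $H^*\Hom_\cL(\one,M)$. Then
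$\langle\THH(T;M)\rangle$ is a free $\THH(k)$-module with basis
$(f_1)_*\eta,\dots,(f_r)_*\eta$.
\end{lemma}

\begin{proof}
The class $\eta$ comes from $K$-theory, so it is defined in
$\langle\THH(T)\rangle$. Hence the classes $(f_i)_*\eta$ give a map from a free
module to $\langle\THH(T;M)\rangle$. By (\ref{reduce}) and
theorem~\ref{tracethm}, its cone becomes zero after applying
$-\otimes_{\THH(k)}k$. The cone is bounded below, and $\THH(k)$ is connective
with $\pi_0=k$. So the cone is zero.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}.]
Let $M=M_\tau$. The cyclotomic trace is lax symmetric monoidal \cite{bgt}, and
topological cyclic homology equalizes the Frobenius and the canonical map
\cite{ns}. This gives a commutative square of graded ring spectra
$$
\begin{array}{ccc}
\Lambda&\longrightarrow&\HH(R^\circ)^{hC_p}\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\THH(R^\circ)&\stackrel{\varphi}{\longrightarrow}&\HH(R^\circ)^{tC_p},
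\end{array}
$$
and a compatible square of modules with $T$ in place of $R^\circ$.

The top arrow makes the action of $\Lambda$ on $\HH(T;M^p)$ commute with $C_p$.
Hence $C_p$ acts on $\cH(M^p)$. By theorems~\ref{homthm} and \ref{tracethm} the
cohomology of this complex is $\cK(L)$.

The square also shows that $\varphi\colon\THH(T;M)\to\HH(T;M^p)^{tC_p}$ is
$\Lambda$-linear. Applying $\langle-\rangle$ to (\ref{lawson}) we get
$$
\langle\THH(T;M)\rangle\otimes_{\THH(k)}k^{tC_p}\cong\cH(M^p)^{tC_p}.
$$
By lemma~\ref{free} and theorem~\ref{homthm}, the left side is free of rank
$\dim\cK(L')$ over $k^{tC_p}$. This proves (a).

Let $f_i\colon\one\to M[j_i]$ be a homogeneous basis of $\cK(L')$. The
corresponding basis of the Tate cohomology consists of the classes
$$
\varphi((f_i)_*\eta)=(f_i^{\otimes p})_*\varphi(\eta).
$$
By the square for $T$, the class $\varphi(\eta)$ comes from
$H^0(C_p;\cH(\one))$. The Thom isomorphism identifies $\cH((M[j])^p)$
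equivariantly with $\cH(M^p)[pj]$. Therefore the $i$-th basis element,
multiplied by a unit of $\hat H^*(C_p;k)$, comes from
$H^{pj_i}(C_p;\cH(M^p))$.

For each $i$ with $j_i\le m$, multiply such a lift by a nonzero element of
$H^{pm-pj_i}(C_p;k)$. The products are linearly independent in
$H^{pm}(C_p;\cH(M^p))$, since their images in Tate cohomology are. For any
$k[C_p]$-module $V$ the periodic resolution gives
$\dim H^i(C_p;V)\le\dim V$. So the hypercohomology spectral sequence shows that
$$
\dim H^{pm}(C_p;\cH(M^p))\le\sum_{j\le pm}\dim\cK^j(L).
$$
This proves (b), and (c) follows by taking $m$ large.
\end{proof}

\section{Applications}\label{ap}

Applying theorem~\ref{main} to $\tau,\tau^p,\tau^{p^2},\dots$ gives the case of
prime powers.

\begin{cor}
If $L$ has period $p^r$, with quotient $L'$ and an invariant minuscule
coloring, then $\dim\cK(L;\BF_p)\ge\dim\cK(L';\BF_p)$.
\end{cor}

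For example, color all components of the torus links by one minuscule
representation. The $(m,n)$ torus link is the closure of the $n$-th power of a
braid on $m$ strands, and also of the $m$-th power of a braid on $n$ strands.
So the dimension of its mod $p$ homology does not decrease when $m$ or $n$ is
multiplied by $p$.

The trace formula also has consequences for links without symmetry. The
Hochschild homology of $M_\tau$ is the natural annular version of Webster's
invariant. For $sl_2$, annular Khovanov homology was identified with a
Hochschild homology in \cite{bpw}. For $sl_N$, a spectral sequence from annular
to ordinary homology was constructed in \cite{qr}. Theorems~\ref{homthm} and
\ref{tracethm} give one in all the types considered here.

\begin{cor}
Let $L$ be the closure of a tangle $\tau$ from $\lambda$ to itself, with
minuscule colors. Over $\BF_p$ there is a spectral sequence
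$$
E_1=\bigoplus_n\HH_*(T^\lambda_n;M_\tau)[-2n]\ \Longrightarrow\ \cK(L),
$$
whose first differential is multiplication by $\theta$.
\end{cor}

As a check, let $\tau$ be a single strand colored by $\varpi$. The algebra
$T^\varpi$ is a product of matrix algebras, one for each weight $\mu$ in the
Weyl group orbit of $\varpi$. So the unknot has one generator in degree
$2\,\mathrm{ht}(\varpi-\mu)$ for each $\mu$. For the vector representation of
$sl_N$ these are the Betti numbers of $\mathbb{CP}^{N-1}$, as expected.

\end{document}
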